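\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\def\Q{\mathbf Q}
\def\Z{\mathbf Z}
\def\F{\mathbf F}
\def\C{\mathbf C}
\def\Qbar{\overline{\Q}}
\def\Gal{\mathrm{Gal}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\rhobar{\overline{\rho}}
\def\ord{\mathrm{ord}}
\def\rad{\mathrm{rad}}
\def\eps{\varepsilon}
\def\cA{\mathcal A}
\def\cP{\mathcal P}
\def\cZ{\mathcal Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Level lowering rarely leads to an elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For each of $p=2,3,5$, Calegari found a surjective mod $p$ representation which comes from an elliptic curve, but from none of minimal conductor away from $p$. We prove, for every prime $p$, that this happens for almost every elliptic curve whose level can be lowered mod $p$ (other than by twisting), and hence for a positive proportion of all elliptic curves. We also prove that the unavoidable excess in the conductor can be as large as a power of the Serre conductor.
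\end{abstract}

\section{Introduction}

Fix a prime $p$, and consider the representation
$$\rhobar:\Gal(\Qbar/\Q)\rightarrow \GL_2(\F_p)$$
afforded by the $p$-torsion of an elliptic curve $E/\Q$. It is modular and has cyclotomic determinant. Its Serre conductor $N(\rhobar)$ divides the prime-to-$p$ part of the conductor $N_E$, and may be smaller. For instance, a prime $\ell\ne p$ of multiplicative reduction disappears when $p$ divides $\ord_\ell\, j(E)$. Level lowering then provides a modular form of smaller level, but not necessarily an elliptic curve. Following \cite{Die}, we call $\rhobar$ \emph{minimally elliptic} if it arises from an elliptic curve of conductor $p^aN(\rhobar)$ for some $a$.

\begin{theorem}[Calegari, Dieulefait]
For every $p$, some irreducible $\rhobar$ arises from an elliptic curve and is not minimally elliptic. For $p\le5$ one may take $\rhobar$ surjective.
\end{theorem}

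For $p\le 5$ this is the main theorem of \cite{Cal}, where one example is computed for each $p$. The examples for $p=7$ in \cite{Cal} and for $p>7$ in \cite{Die} come from a local obstruction at $2$ or $3$. Bennett and Dahmen \cite{BD} relate elliptic curves with given $p$-torsion, for $p\le5$, to Thue--Mahler equations, and find special families in which these equations are insoluble. For $p=2$, a neighbouring result is that a positive proportion of cubic fields are not monogenic although they are so locally \cite{ABS}. That result concerns the discriminant of $E$. A bound on the conductor allows every prime dividing $N(\rhobar)$ to occur in the discriminant to an arbitrary power, and this is the main difficulty here.

We determine, for every $p$ and almost every elliptic curve ordered by height, whether its mod $p$ representation is minimally elliptic (Theorem~\ref{theorem:main}). We also produce many representations for which the least possible conductor exceeds $N(\rhobar)^{1+\gamma}$, with $\gamma>0$ fixed (Theorem~\ref{theorem:gap}). Both results are unconditional. In the last section we order representations by their Serre conductor instead. The density statements there depend on conjectural counts of elliptic curves.

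\section{Arbitrary $p$}

By a \emph{pair} we mean $(A,B)\in\Z^2$ with $D=4A^3+27B^2\neq0$. Its height is $\max(4|A|^3,27B^2)$, and there are $\asymp H^{5/6}$ pairs of height at most $H$. We write $E_0$ for the curve $y^2=x^3+Ax+B$, and $j_0=6912A^3/D$ for its $j$-invariant. Proportions of pairs are taken with respect to height.

\begin{theorem}\label{theorem:main}
Let $p$ be any prime. For almost all pairs, $\rhobar=E_0[p]$ is surjective, and every elliptic curve giving rise to $\rhobar$ is either a quadratic twist of $E_0$ or has bad reduction at a prime not dividing $6pD$.

Hence, for almost all pairs, $\rhobar$ is minimally elliptic if and only if $E_0$ itself (or, when $p=2$, a quadratic twist of it) has conductor $p^aN(\rhobar)$. For a positive proportion of pairs, $\rhobar$ is not minimally elliptic.
\end{theorem}

\begin{theorem}\label{theorem:gap}
Let $p$ be any prime, and let $\gamma>0$ be sufficiently small. For large $X$ there are
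$$\gg X^{5/6+(1-p/6)\gamma}/\log X$$
surjective representations $\rhobar$ with $N(\rhobar)\le X$ which arise from elliptic curves, but only from curves whose prime-to-$p$ conductor is at least $X^{\gamma}N(\rhobar)$.
\end{theorem}

For $p\le5$ the exponent exceeds $5/6$. Thus the counterexamples are more numerous than all elliptic curves of conductor at most $X$ are conjectured to be \cite{Wat}.

Given a pair and an elliptic curve $E/\Q$, let $t(E)$ be the product of the primes of bad reduction of $E$ which do not divide $6pD$. Both theorems follow from the next one.

\begin{theorem}\label{theorem:quant}
Let $p$ be a prime and $0<\eta\le 1/10$. Consider the pairs of height at most $H$. If $p\le3$, consider only those for which $D$ has no divisor in $[H^{1/2-\eta},H^{1/2+\eta}]$. There is $\delta=\delta(p,\eta)>0$ such that, for all but $O(H^{5/6-\delta})$ of these pairs, every $E/\Q$ with $E[p]\simeq E_0[p]$ and $j(E)\ne j_0$ satisfies $t(E)>H^{\delta}$.
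\end{theorem}

A curve $E$ with $t(E)$ small gives a point on a twist of $X(p)$ which approximates the cusps very well. We show that this cannot happen for many $B$ in a short arithmetic progression. The primes dividing $D$ vary with $B$. Some of them can be held fixed by the choice of progression, and the others are handled by making an auxiliary function vanish where $D=0$.

The ingredients are adapted from known methods: interpolation determinants \cite{BoP}, the filtration by order of vanishing used by Corvaja and Zannier \cite{CZ}, Runge's method (for modular curves see \cite{BiP}), and the Wronskian argument of Thue, Siegel and Shidlovskii. Throughout, $H$ is large and $L=\log H$.

\subsection{The discriminant}

Write $|D|=d_0d_1$, where $d_1$ is the product of the primes $\ell\nmid 6p$ which divide $D$ exactly once. Such a prime does not divide $A$, and $\ord_\ell\, j_0=-1$. So inertia at $\ell$ acts on $E_0[p]$ through a unipotent group of order $p$.

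For $0<\eps<1/10$, call a pair of height at most $H$ \emph{$\eps$-regular} if $E_0[p]$ is surjective, $A\ne0$, and
$$d_0\le H^{\eps},\qquad d_1\ge H^{1-2\eps},\qquad \rad(A)\ge H^{1/4}.$$
For such a pair, $B\neq0$ and $-3A$ is not a square.

\begin{lemma}\label{lemma:regular}
All but $O(H^{5/6-\eps/5})$ pairs of height at most $H$ are $\eps$-regular.
\end{lemma}

\begin{proof}
Surjectivity fails for $O(H^{1/2})$ pairs \cite{Gr}. The conditions on $A$ fail for at most $H^{3/4+o(1)}$ pairs. For each $A$ there are $O(H^{(1-\eps)/2})$ values of $B$ with $|D|<H^{1-\eps}$.

It remains to count the pairs with $d_0>H^\eps$. For these, $w^2\mid D$ for some $w\gg H^{\eps/3}$. Given $A\neq 0$, this confines $B$ to at most $w^{o(1)}\gcd(A^3,w^2)^{1/2}$ classes mod $w^2$. The sum of this quantity over $A$ is at most $H^{1/3}w^{1/3+o(1)}$. So the integers $w\le H^{1/3}$ contribute at most
$$H^{1/3+o(1)}\sum_w w^{1/3}\bigl(H^{1/2}w^{-2}+1\bigr)\le H^{5/6-2\eps/9+o(1)}+H^{7/9+o(1)}.$$
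If $w>H^{1/3}$, then $kw^2-27B^2=4A^3$ with $0<|k|\ll H^{1/3}$. For given $A$ and $k$ this norm equation has $H^{o(1)}$ solutions in our range, for a total of $H^{2/3+o(1)}$.
\end{proof}

\begin{lemma}\label{lemma:level}
Let $k\le H^{1/1000}$, and let $d\le H^{0.54}$ be squarefree and prime to $6k$. Among the pairs of height at most $H$ in a given class mod $k$, the proportion with $d\mid D$ is $(1+O(H^{-1/50}))/d$.
\end{lemma}

\begin{proof}
The solutions of $D\equiv0\bmod d$ are parametrized bijectively by $(-3y^2,2y^3)$ with $y\bmod d$. By Weil's bound, the sum over this set of the additive character of frequency $(u,u')$ is at most $d^{1/2+o(1)}\gcd(u,u',d)^{1/2}$. Completing the sums over $A$ and $B$ gives the expected count, which is $\asymp H^{5/6}/(k^2d)$, with an error of at most $H^{o(1)}d^{1/2}(1+H^{1/2}/d)$. The $O(H^{1/6})$ points with $D=0$ are negligible.
\end{proof}

The next argument goes back to Erd\H{o}s (see \cite{HT}).

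\begin{lemma}\label{lemma:divisor}
As $\eta\to0$, the upper limit as $H\to\infty$ of the proportion of pairs for which $D$ has a divisor in $[H^{1/2-\eta},H^{1/2+\eta}]$ tends to zero.
\end{lemma}

\begin{proof}
Put $x=\log(1/\eta)$, and call a prime large if it exceeds $H^\eta$, and small otherwise. By Lemma~\ref{lemma:level}, the logarithm of the product of the small primes dividing $D$ has mean $O(\eta L)$. Likewise, the number of prime factors of $D$ in $(H^\eta,H^{1/10}]$ has mean $x+O(1)$ and variance $O(x)$. After discarding a proportion $O(1/x)$, we may therefore assume that the pair is $\eta$-regular, that the small primes dividing $D$ have product at most $H^{x\eta}$, and that $D$ has at most $1.2x$ large prime factors.

A divisor of $D$ in the given interval now splits the product of the large primes of $d_1$ into two factors, both in $[H^{1/2-2x\eta},H^{1/2+2x\eta}]$. One of them, $d$, has at most $0.6x$ prime factors. By Lemma~\ref{lemma:level} it suffices to bound $\sum 1/d$ over all such $d$.

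The largest prime factor of $d$ exceeds $H^{1/(2x)}$. Once the other factors are given, it lies in an interval $[y,yH^{4x\eta}]$, so the sum of its reciprocals is $O(x^2\eta)$. Hence
$$\sum\frac1d\ll x^2\eta\sum_{i\le0.6x}\frac{(x+1)^i}{i!}\ll x^2\eta\,(e/0.6)^{0.6x}\ll x^2e^{-0.09x}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}, given Theorem~\ref{theorem:quant}]
The first assertion follows from Lemmas~\ref{lemma:regular} and~\ref{lemma:divisor} on letting $\eta\to0$. A prime not dividing $6pD$ does not divide $pN(\rhobar)$, so a curve of conductor $p^aN(\rhobar)$ giving rise to $\rhobar$ must be a quadratic twist of $E_0$. For odd $p$, a surjective $\rhobar$ is not isomorphic to any of its non-trivial quadratic twists. This gives the second assertion.

Finally, fix a prime $\ell\nmid6p$. A positive proportion of pairs satisfy $\ell\nmid A$ and $\ell^p\mid D$. For these, $\rhobar$ is unramified at $\ell$, while every twist of $E_0$ has bad reduction there.
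\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:gap}, given Theorem~\ref{theorem:quant}]
Take $\eta=1/100$ and a corresponding $\delta<1/10$. Let $\gamma$ be small in terms of $p$ and $\delta$, and put $H=X^{1+p\gamma}/32$. For a prime $w\in[X^\gamma,2X^\gamma]$, consider the pairs such that $w\nmid A$, $w^p\mid D$, and $D$ has a prime factor in $[H^{0.52},H^{0.54}]$. The first two conditions define $w^p-w^{p-1}$ classes mod $w^p$. So Lemma~\ref{lemma:level} gives $\gg H^{5/6}w^{-p}$ such pairs. For none of them has $D$ a divisor in $[H^{0.49},H^{0.51}]$.

Discard the exceptions to Theorem~\ref{theorem:quant} and the pairs which are not $\delta$-regular. Discard also those with $c^2\mid A$ and $c^3\mid B$ for some $c>c_1$; these number $O(H^{5/6}w^{-p}c_1^{-4}+H^{1/3})$. If $c_1$ is a large constant, $\gg H^{5/6}w^{-p}$ pairs remain. Each pair occurs for boundedly many $w$, so the total is $\gg X^{5/6+(1-p/6)\gamma}/\log X$.

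For each remaining pair, $\rhobar=E_0[p]$ is unramified at $w$, and $N(\rhobar)\le16|D|/w^p\le X$. A curve $E$ giving rise to $\rhobar$ either has $j(E)=j_0$, and so has bad reduction at $w$, or has $t(E)>H^\delta\ge X^\gamma$. This gives the bound on its conductor.

If two remaining pairs give the same $\rhobar$, then $t$ of the second curve, taken with respect to the first pair, divides the $d_0$ of the second pair. So it is at most $H^\delta$, and the two curves have the same $j$-invariant. At most $2c_1$ remaining pairs share a $j$-invariant.
\end{proof}

\subsection{Modular functions}

We use the standard theory of modular curves and of the Tate curve \cite{KM}. Let $\zeta$ be a primitive $p$th root of unity, and let $G=\SL_2(\F_p)/\{\pm1\}$. Let $Y$ and $Y'$ be the modular curves over $\Q(\zeta)$ which classify elliptic curves with a basis of the $p$-torsion of Weil pairing $\zeta$, respectively $\zeta'$. Here $\zeta'$ is another primitive $p$th root of unity, possibly equal to $\zeta$. Both curves are $G$-covers of the $j$-line.

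Each curve has $|G|/p$ cusps. At each cusp there is a parameter $q^{1/p}$, on which the stabilizer acts faithfully by $p$th roots of unity. On $Y$ we write $q_0$ in place of $q$. If $|j(x)|_v>1$ at a finite place $v$, then $x$ is \emph{near} a cusp: the values of regular functions at $x$ are given by their expansions at that cusp, with $|q|_v=|j(x)|_v^{-1}$. The same holds at an infinite place when $|j(x)|$ is large, with $|q|\asymp|j(x)|^{-1}$.

Fix a finite $G$-stable set $\cA$ of regular functions on $Y$ which spans $\Q(\zeta)(Y)$ over $\Q(\zeta)(j)$. For a large integer $n$, let $W$ be the space of regular functions on $Y'$ which are $O(q^{-n})$ at every cusp. By Riemann--Roch,
$$r=\dim W=n|G|+O(1).$$
Scale $\cA$, and a basis of $W$, so that all expansions at cusps have coefficients in $\Z[\zeta]$. By considering characteristic polynomials over $\Q(\zeta)[j]$, we may also arrange that the basis elements $w$ satisfy
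\begin{equation}\label{eq:w}
|w(x)|_v\le\max(1,|j(x)|_v)^n
\end{equation}
at all finite places. At infinite places this holds up to a factor $O_n(1)$.

By the independence of field automorphisms, the functions $\sum_{g\in G}a(gx_0)w(gx)$, with $a\in\cA$ and $w$ in our basis, span $\Q(\zeta)(Y)\otimes W$ over $\Q(\zeta)(Y)$. Choose a basis $\Phi_1,\dots,\Phi_r$ from among them. These are functions on $Y\times Y'$, invariant under the diagonal action of $G$.

Suppose that an isomorphism $\phi:E_0[p]\to E[p]$ of Galois modules carries a basis $P$ of pairing $\zeta$ to a basis of pairing $\zeta'$. We obtain points $x_0=(E_0,P)$ and $x=(E,\phi P)$. When $A$ is fixed and $B$ is replaced by $B+u$, the basis $P$ deforms uniquely, and gives a \emph{branch} $x_0(u)$. The group $\Gal(\Qbar/\Q(\zeta))$ moves $(x_0(u),x)$ within its $G$-orbit. So $\Phi_i(x_0(u),x)\in\Q(\zeta)[[u]]$.

There is an integer $C\ge1$, \emph{independent of $n$}, such that each $a\in\cA$ is $O(q_0^{-C})$ at every cusp and
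\begin{equation}\label{eq:eis}
(6pD)^C\,a(x_0(u))\in\overline{\Z}[[\,u/(6pD)^C\,]].
\end{equation}
Indeed, the scheme of bases of pairing $\zeta$ is finite \'etale over $\Z[\zeta][A,B,1/6pD]$. Present it by as many equations as unknowns, with invertible Jacobian. After scaling by powers of $6pD$, the equations and unknowns are integral and the Jacobian divides a fixed power of $6pD$. Hensel's lemma then gives \eqref{eq:eis} for the unknowns, and hence for $\cA$.

Call a cusp of $Y$ and a cusp of $Y'$ \emph{matched} if they have the same stabilizer in $G$. Up to the action of $G$ there are $c_0=|G|/(p(p+1))$ matched pairs of cusps. At such a pair, invariance under the stabilizer means that the exponent of $q$ in a monomial determines the exponent of $q_0$ mod $1$. Therefore
\begin{equation}\label{eq:matched}
\Phi_i=\sum_{b\in\frac1p\Z,\ b\ge0}q^{b-n}\,q_0^{\alpha_b}\,\varphi_{i,b}(q_0),\qquad \varphi_{i,b}\in\Z[\zeta][[q_0]],
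\end{equation}
where $\alpha_b\in\frac1p\Z\cap[-C,0]$ does not depend on $i$.

If $v\mid d_1$ and $|j(E)|_v>1$, then $x_0$ and $x$ are near matched cusps. This is because $E_0[p]$ has only one line stable under inertia, so $\phi$ identifies the subgroups $\mu_p$ of the two Tate curves.

Finally, let $\beta^2=-4A^3/27$, so that $j_0=1728/(1-B^2/\beta^2)$. In terms of Eisenstein series, put
$$s(q_0)=E_6E_4^{-3/2}=1-864q_0+\cdots\in\Z[[q_0]].$$
At a place $v\mid d_1$, the number $\beta$ is a unit, and $B=\pm\beta s(q_0)$ with the sign for which $B\equiv\pm\beta$. Conversely, $q_0$ is a power series in $\pm B/\beta-1$ with coefficients in $\Z[1/6]$.

\subsection{Short progressions}

We begin the proof of Theorem~\ref{theorem:quant}. Given $p$ and $\eta$, we choose in this order a small $\eps$, a large $n$, a large $\Lambda$ and a small $\delta$, each in terms of those before it.

Call a pair \emph{bad} if it is one of those considered in the theorem, is $\eps$-regular, and admits a curve $E$ with $E[p]\simeq E_0[p]$, $j(E)\ne j_0$ and $t=t(E)\le H^\delta$. By Lemma~\ref{lemma:regular} it suffices to count bad pairs. For each one, choose $E$ and $\phi$, and put
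$$j=j(E),\qquad \lambda_v=\log\max(1,|j|_v),\qquad h=\sum_v\lambda_v,\qquad k_\ell=\lambda_\ell/\log\ell,$$
where $v$ runs over the places of $\Q$.

We have $j\ne0,1728$. Surjectivity excludes these values except when $p=2$ and $j=0$. In that case the discriminant of $E$ would be $-3$ times a square, contrary to the ramification at $d_1$. Moreover,
\begin{equation}\label{eq:h}
L/4\le h\le H^{O(1)}.
\end{equation}
For the lower bound, inertia at $\ell\mid d_1$ does not act by scalars, so $j$ and $j-1728$ are not both $\ell$-adic units. Thus $\log d_1\le3h+O(1)$. The upper bound follows from the estimate $O(N_E\log N_E)$ of Murty and Pasten \cite{MP} for the Faltings height of $E$, and hence for $h$.

For a divisor $m>1$ of $d_1$ and $y>0$, put
$$F(y)=\frac1{\log m}\sum_{\ell\mid m,\ k_\ell>y}\log\ell .$$
Integrals without limits are over $(0,\infty)$.

\begin{lemma}\label{lemma:split}
There is a factorization $d_1=fm$ with $f\le H^{1/2-\eta}$ and
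$$\frac{p+1}{2}\Bigl(\sum_{v\nmid m}\lambda_v+\log m\int F^2\Bigr)\ge\Bigl(1+\frac\eta2\Bigr)h.$$
\end{lemma}

\begin{proof}
The sum includes $v=\infty$, so the bracket on the left equals $h-I$, where $I=\log m\int F(1-F)$. List the primes of $d_1$ as $\ell_1,\ell_2,\dots$ with $k_\ell$ non-increasing. Let $i$ be the first index with $\ell_1\cdots\ell_i>H^{1/2-\eta}$, and write $d_1=f_1\ell_if_2$ with $f_1=\ell_1\cdots\ell_{i-1}$. Put $k=k_{\ell_i}$, $\theta=\log f_2/\log d_1$, and
$$u(y)=\sum_{\ell\mid d_1,\ k_\ell>y}\log\ell,\qquad h_1=\int_0^ku,\qquad h_2=\int_k^\infty u.$$
Then $h_1+h_2\le h$.

First take $f=f_1$. Then $F(y)=0$ for $y\ge k$, and for $y<k$
$$\log m\cdot F(1-F)=\frac{(u-\log f_1)(\log d_1-u)}{\log d_1-\log f_1}\le\theta u.$$
So $I\le\theta h_1$. As $\theta\le1/2+\eta+o(1)\le 0.6+o(1)$, this suffices for $p\ge5$.

For $p\le3$, the hypothesis on divisors gives $f_1\ell_i>H^{1/2+\eta}$. Hence $\theta\le1/2-\eta+o(1)$ and, by the hypothesis again, $f_2<H^{1/2-\eta}$. So we may also take $f=f_2$. Then $F(y)=1$ for $y<k$, and $I\le h_2$. The better of the two choices has $I\le\theta h/(1+\theta)$, so that $h-I\ge h/(3/2-\eta+o(1))$.
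\end{proof}

Choose such a factorization for each bad pair. Note that $m\ge H^{1/2}$. Now fix $A$, $t$, $d_0$ and $f$. Let $S$ consist of $\infty$ and the primes dividing $6ptd_0f$, so that $|S|\ll L/\log L$. We sort the corresponding bad pairs into \emph{types}, according to the following data.
\begin{enumerate}
\item The root of unity $\zeta'$.
\item The power $h_*$ of $1+\eps$ with $h_*\le h<(1+\eps)h_*$. By \eqref{eq:h} there are $O(L)$ choices, and $\tau=h_*/L$ is at least $1/5$.
\item For each $v\in S$, the largest multiple $\lambda_v^*$ of $\eps h_*/|S|$ which is at most $\lambda_v$. There are at most $2^{|S|+2|S|/\eps}$ choices in all.
\item A class containing $F$, such that $\int(F-F')^2\le\eps\tau$ for any two members $F,F'$.
\end{enumerate}
Boundedly many classes suffice in (4). Indeed $y\mapsto F(\tau y)$ is non-increasing, takes values in $[0,1]$ and has integral at most $3$, and such functions form a totally bounded subset of $L^2(0,\infty)$. So there are $H^{o(1)}$ types.

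To a type we attach the integer
$$Q=(6pd_0)^C\prod_{\ell\in S}\ell^{g_\ell},\qquad g_\ell=1+\Bigl\lfloor\frac{\eps\lambda_\ell^*}{\tau\log\ell}\Bigr\rfloor .$$
It is divisible by $d_0f$, and $Q\le fH^{O(\eps)}\le H^{1/2-\eta/2}$. Put $Z=\lfloor H^{5\delta}\rfloor$.

\begin{lemma}\label{lemma:key}
Among any $Z$ consecutive terms $B$ of a progression with difference $Q$, at most $Z^{1/2}H^{o(1)}$ give bad pairs of the given type.
\end{lemma}

This implies Theorem~\ref{theorem:quant}. The integers $B$ with $|B|\le H^{1/2}$ and $d_0f\mid D$ can be covered by disjoint progressions of this kind, whose terms satisfy $|B|\le2H^{1/2}$ and $d_0f\mid D$. Sum over the types and over $A,t,d_0,f$, and use the divisor bound for $D$. The number of bad pairs is then at most
$$H^{5/6+\delta+o(1)}Z^{-1/2}\ll H^{5/6-\delta}.$$

\subsection{An auxiliary function}

We turn to Lemma~\ref{lemma:key}. Write the values of $B$ in question as $B_0+Qz$, where $B_0$ is one of them and $z$ runs over a set $\cZ$ of integers with $|z|<Z$. A subscript $z$ will indicate the data belonging to $z$. Let $T$ be the function $F$ belonging to $B_0$, and put
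$$K=\Q(\zeta,\beta),\quad n_1=(p+1)n,\quad M=\lceil\Lambda\tau\rceil,\quad M'=\lceil r\tau/\eps\rceil,\quad \kappa=\lfloor\eps n\tau\rfloor\ge1.$$
Absolute values on $K$ extend those on $\Q$, and sums over places of $K$ carry the weights $[K_v:\Q_v]/[K:\Q]$.

Let $\xi$ be a variable, and let $x_0(\xi)$ denote a branch along $B=B_0+Q\xi$. Let $\cP$ be the space of functions
$$\Phi(\xi,x)=\sum_{i=1}^rP_i(\xi)\,\Phi_i(x_0(\xi),x),\qquad P_i\in K[\xi],\quad\deg P_i<M.$$
It has the basis $\xi^e\Phi_i$ and dimension $R=rM$. For $z\in\cZ$, let $e_{z,\mu}(\Phi)\in K$ be the $\mu$th Taylor coefficient of $\Phi(\xi,x_z)$ at $\xi=z$, formed with the branch belonging to $z$. This number is unchanged if we move that branch and $x_z$ by the same element of $G$.

We make two reductions. First, $j_z$ determines the primes at which inertia acts non-scalarly, and hence determines $d_1$ and $|D|$. At the cost of a factor $4$, we may assume that the $j_z$ are distinct.

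Second, let $v$ be a place of $K$ above $S$. If $v\nmid f$, the branch at $\xi=0$ extends to a disc containing $\cZ$. For $v\mid\ell$, \eqref{eq:eis} shows that the coefficient of $\xi^e$ in each $a(x_0(\xi))$ is at most $|6pd_0|_v^{-C}\ell^{-g_\ell e}$. For $v\mid\infty$, we have $|D|\ge1$ throughout the disc $|B-B_0|\le H^{1/2-3\eps}$. So $a(x_0(\xi))$ is holomorphic and $O(H^C)$ for $|\xi|\le H^{\eta/3}$.

When working at $v\nmid f$, we use $G$ to move the branch at each $z$ onto this one. If $\lambda_v^*>0$, the point $x_z$ is then near some cusp. (Note that a non-zero $\lambda_v^*$ tends to infinity with $H$.) When $v\mid f$ and $\lambda_v^*>0$, we instead move the two points near one of the $c_0$ matched pairs. After dividing $\cZ$ into $H^{o(1)}$ parts, we may assume that for each $v$ these cusps do not depend on $z$.

\begin{lemma}\label{lemma:aux}
There is a non-zero $\Phi\in\cP$ with $e_{z,\mu}(\Phi)=0$ for all $z\in\cZ$ and $0\le\mu<\kappa$.
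\end{lemma}

\begin{proof}
In this proof, implied constants depend only on $p$, except that those marked with $n$ may also depend on $\eps$ and $n$.

\medskip\noindent\emph{Conditions at the cusps.} For $b\ge0$ put
$$\omega(b)=\int\max(n_1T(y)-b,\,0)\,dy.$$
This function is non-increasing, vanishes for $b\ge n_1$, and satisfies
\begin{equation}\label{eq:omega}
\omega(0)\le3n_1\tau,\qquad\int\omega=\frac{n_1^2}2\int T^2,\qquad\omega(b)+bk\ge n_1\int_0^kT\quad(k\ge0).
\end{equation}
For each sign and each of the $c_0$ matched pairs of cusps, use \eqref{eq:matched} and the substitution
$$\xi=z_\pm\pm(\beta/Q)(s(q_0)-1),\qquad z_\pm=(\pm\beta-B_0)/Q,$$
to expand $\Phi\in\cP$ as $\sum c_{a,b}\,q_0^aq^{b-n}$, where $a\in\alpha_b+\Z_{\ge0}$. Let $\cP_0$ be the subspace on which $c_{a,b}=0$ whenever $b<n_1$ and $a<\omega(b)$. Since $c_0pn_1=r+O(1)$, the number $\nu$ of conditions for each sign satisfies
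$$\nu\le c_0\sum_{b<n_1}(\omega(b)+C+1)\le\frac{rn_1}2\int T^2+O(n\tau).$$
Put $R'=\dim\cP_0\ge R-2\nu$. As $\nu$ and $M'$ are $O_n(\tau)$ and $\Lambda$ is large,
\begin{equation}\label{eq:dim}
R/R'\le1+1/n,\qquad R'/(M+M')\ge r-1.
\end{equation}

Let $U$ be an $R\times R'$ matrix whose columns form a basis of $\cP_0$. Let $\|U\|_v$ be the norm of its vector of maximal minors: Euclidean at infinite places, and the maximum otherwise. The height $\sum_v\log\|U\|_v$ of $\cP_0$ is at most the sum of the heights of the linear forms defining it \cite[\S2.8]{BG}.

The entries of such a form are polynomials of degree less than $M$ in $z_\pm$ and of degree $O(n\tau)$ in $\beta/Q$. Their coefficients lie in $\Z[\zeta]$ and have total size $\exp O_n(M)$, because $s$ and the $\varphi_{i,b}$ converge near $0$. So the form has height at most $Mh(z_\pm)+O_n(M+h_*)$, where $h(z_\pm)$ is the logarithmic Weil height.

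The numbers $z_\pm$ are the roots of $(4A^3+27(B_0+Q\xi)^2)/f$. This polynomial has integer coefficients of size $O(H/f)$, so $h(z_+)+h(z_-)\le\log(H/f)+O(1)$. The height of $\cP_0$, divided by $R$, is therefore at most
$$\frac\nu r\log(H/f)+O_n\Bigl(\frac{h_*}L+\frac{h_*}\Lambda\Bigr).$$
As $\Lambda$ and $H$ are large, \eqref{eq:dim} gives
\begin{equation}\label{eq:U}
\frac1{R'}\sum_v\log\|U\|_v\le\frac{n_1}2\log(H/f)\int T^2+O(h_*).
\end{equation}

Suppose the lemma is false. Then we can choose $R'$ of the forms $e_{z,\mu}$, with $\mu<\kappa$, which are independent on $\cP_0$. Let $V$ be the $R'\times R$ matrix with these rows. Then $\Omega=\det(VU)$ is a non-zero element of $K$. We bound $|\Omega|_v/\|U\|_v$ at each place; this ratio does not depend on the basis $U$.

\medskip\noindent\emph{Places outside $S$.} Let $v\mid\ell$ with $\ell\notin S$, and normalize the valuation by $\ord\,\ell=1$. Take for $U$ a basis of the lattice of $v$-integral elements of $\cP_0$, so that $\|U\|_v=1$. Let $\Phi$ be in this lattice. If $\ell\nmid m_z$, then $e_{z,\mu}(\Phi)$ is $v$-integral by \eqref{eq:w} and \eqref{eq:eis}. If $\ell\mid m_z$ and $k=k_{\ell,z}$, we claim that
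$$\ord\,e_{z,\mu}(\Phi)\ge-nk+n_1\int_0^kT-2C\kappa .$$

For $k=0$ this follows again from \eqref{eq:w} and \eqref{eq:eis}. For $k>0$ we use the expansion at the matched cusps near the two points. Its coefficients $c_{a,b}$ are $v$-integral, since $\ell\nmid6Q$, and they vanish unless $a\ge\omega(b)-C$. At $z$ we have $\ord\,q=k$ and $\ord\,q_0=1$, and the Taylor series of $q_0$ in $\xi-z$ is integral. Since $a\in\frac1p\Z$ and $\ell\neq p$, the $\mu$th Taylor coefficient of $q_0^a$ has order at least $a-\mu$. The claim now follows from \eqref{eq:omega}.

Applying these bounds to each row and summing over $v$, we obtain
\begin{equation}\label{eq:out}
\sum_{v\text{ not above }S}\log\frac{|\Omega|_v}{\|U\|_v}\le\sum_{\text{rows}}\Bigl(n\sum_{\ell\mid m_z}\lambda_{\ell,z}-n_1\log m_z\int TF_z+O(\kappa L)\Bigr).
\end{equation}

\medskip\noindent\emph{Places above $S$.} Let $V'$ be obtained from $V$ by dividing each row belonging to $z$ by $j_z^n$ if $|j_z|_v>1$. We claim that, for each integer $u$ with $0\le u\le r$, the matrix $V'$ differs from a matrix of rank at most $u(M+M')$ by one with entries at most $C_v\exp(-u\lambda_v^*/p)$. Here
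$$C_v=|6pd_0f|_v^{-2C\kappa}\quad(v\nmid\infty),\qquad C_v=O_n\bigl(H^C(Z+1)^M\bigr)\quad(v\mid\infty).$$

If $\lambda_v^*=0$, the entries of $V'$ are themselves at most $C_v$, by \eqref{eq:w}, \eqref{eq:eis} and Cauchy's estimate. Otherwise expand at the cusps fixed above:
$$\Phi=\sum_bq^{b-n}\chi_b(\xi)\psi_b(\xi).$$
Here $\chi_b=q_0^{\alpha_b}$ if $v\mid f$, and $\chi_b=1$ otherwise. The power series $\psi_b$ in $\xi$ depends linearly on $\Phi$, and does not depend on $z$. Retain only the $u$ indices $b<u/p$, and in each $\psi_b$ only the first $M+M'$ coefficients. Every row then becomes a combination of the same $u(M+M')$ linear forms in $\Phi$.

It remains to bound the omitted terms when $\Phi=\xi^e\Phi_i$. Those with $b\ge u/p$ gain the factor $|q|_v^{u/p}$, as required. For the others there are three cases.
\begin{itemize}
\item If $v\mid\ell\mid f$, then $q_0$, and hence $\varphi_{i,b}(q_0)$, is a power series in $Q\xi$ with $v$-integral coefficients. The omitted coefficients are at most $\ell^{-g_\ell M'}$. The first $\kappa$ Taylor coefficients of $\chi_b$ at $z$ are at most $\ell^{C+\kappa}$.
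\item If $v\mid\ell$ and $\ell\nmid f$, the omitted coefficients are at most $|6pd_0|_v^{-C}\ell^{-g_\ell M'}$.
\item If $v\mid\infty$, the omitted part of $\psi_b$ is $O_n(H^C(Z+1)^MH^{-\eta M'/4})$ for $|\xi|\le Z+1$. So are its Taylor coefficients at $z$.
\end{itemize}
By the choice of $g_\ell$ and $M'$, the factor $\ell^{-g_\ell M'}$, respectively $H^{-\eta M'/4}$, is at most $\exp(-r\lambda_v^*)$. This proves the claim.

List the singular values of $V'$ in decreasing order; at a finite place, use the absolute values of its elementary divisors. By the claim, the $(i+1)$st is at most
$$C_v\exp\Bigl(-\Bigl\lfloor\frac{i}{M+M'}\Bigr\rfloor\frac{\lambda_v^*}p\Bigr),$$
multiplied by $R$ if $v\mid\infty$. By the Cauchy--Binet formula, $|\det(V'U)|_v/\|U\|_v$ is at most their product.

By \eqref{eq:dim}, the mean of $\lfloor i/(M+M')\rfloor/p$ over $0\le i<R'$ is at least $(r/2-2)/p\ge n_1/2-O(1)$. Also $\log R+\sum_v\log C_v\ll\kappa L+h_*$, since we may assume $\delta\le1/\Lambda$. Hence
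\begin{equation}\label{eq:in}
\sum_{v\text{ above }S}\log\frac{|\Omega|_v}{\|U\|_v}\le\sum_{\text{rows}}\Bigl(n\sum_{v\in S}\lambda_{v,z}-\frac{n_1}2\sum_{v\in S}\lambda_v^*+O(\kappa L+h_*)\Bigr).
\end{equation}

\medskip\noindent\emph{The product formula.} For each $z$ we have
$$\kappa L\le\eps nh_*,\qquad\log(H/f)\le\log m_z+2\eps L,\qquad\sum_{v\in S}\lambda_v^*\ge\sum_{v\in S}\lambda_{v,z}-\eps h_*,$$
and $2\int TF_z-\int T^2\ge\int F_z^2-\eps\tau$. Combining \eqref{eq:U}, \eqref{eq:out} and \eqref{eq:in}, we find that
$$0=\sum_v\log|\Omega|_v\le\sum_{\text{rows}}\Bigl(nh_z-\frac{n_1}2\Bigl(\sum_{v\in S}\lambda_{v,z}+\log m_z\int F_z^2\Bigr)+O(\eps nh_*+h_*)\Bigr).$$
By Lemma~\ref{lemma:split}, each summand is at most $nh_*(-\eta/2+O(\eps+1/n))$. This is negative for our choice of $\eps$ and $n$, a contradiction.
\end{proof}

From now on $\Phi$ is the function given by Lemma~\ref{lemma:aux}, and implied constants may depend on all the chosen parameters. We finish the proof of Lemma~\ref{lemma:key} in two cases.

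\subsection{Large $h$}

Suppose that $\kappa\ge2r$. Over $\C$, write $\Phi=\sum_{i=1}^dy_i(\xi)w_i(x)$, where the algebraic functions $y_i$ are linearly independent, as are the $w_i\in W\otimes\C$. The independence of the $\Phi_i$ gives $1\le d\le r$.

The span of the $y_i$ is the span of the functions $\Phi(\cdot,x)$, and monodromy acts on it through $G$. So the $|G|$th power of the Wronskian of the $y_i$ is a non-zero rational function of $\xi$. The Wronskian is regular away from $z_\pm$ and $\infty$. It has poles of order $O(1)$ at $z_\pm$, and of order at most $rM+O(1)$ at $\infty$.

As the $j_z$ are distinct, $w_1(x_z)\ne0$ for all but at most $n|G|$ elements $z$ of $\cZ$. At each of the other elements, a non-zero combination of the $y_i$ vanishes to order at least $\kappa$. So the Wronskian vanishes there to order at least $\kappa-r\ge\kappa/2$. It follows that $|\cZ|\ll1+M/\kappa\ll1$.

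\subsection{Small $h$}

Suppose that $\kappa<2r$. Then $\tau$ and $M$ are bounded, and the numerator and denominator of each $j_z$ are $H^{O(1)}$.

We use Walkowiak's form of Hilbert's irreducibility theorem \cite{Wal}. If $\Psi(\xi,J)$ is irreducible of bounded degree, has degree at least $2$ in $J$, and has integer coefficients of size $H^{O(1)}$, then $\Psi(z,J)$ has a rational root for at most $Z^{1/2}L^{O(1)}$ integers $|z|\le Z$.

The product $\prod_{g\in G}\Phi(\xi,gx)$ is a non-zero polynomial in $j(x)$ with coefficients in $K[\xi,1/D]$. Clearing denominators and taking the norm to $\Q$, we obtain a non-zero polynomial of bounded degree which vanishes at every $(z,j_z)$.

It suffices to count the points on one irreducible factor $\Psi$. If there are more than $(\deg\Psi)^2$ of them, they determine $\Psi$ up to a scalar, by B\'ezout's theorem. So we may take its coefficients to be integers of size $H^{O(1)}$. By Walkowiak's theorem we may assume that $\Psi$ is linear in $J$. Thus $j_z=J(z)$ for a non-constant $J\in\Q(\xi)$ of bounded degree, with coefficients of size $H^{O(1)}$.

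View $D$ as a polynomial in $\xi$. It is irreducible, as $-3A$ is not a square. Factor $J$, $J-1728$ and $D$ into constants and primitive irreducible polynomials. Let $N_0$ be the product of $6pt$, the numerators and denominators of the constants, and the resultants of the distinct factors. Then $0<|N_0|\le H^{O(1)}$.

Let $g$ be a factor other than that of $D$. If $\ell\nmid N_0$ divides $g(z)$, then $E_z$ has good reduction at $\ell$. So $\ord_\ell\, j_z=\ord_g(J)\,\ord_\ell\, g(z)$ is non-negative and divisible by $3$, and similarly $\ord_g(J-1728)\,\ord_\ell\, g(z)$ is even.

Suppose that $\ord_g(J)$ is negative or prime to $3$, or that $\ord_g(J-1728)$ is odd. Then $g(z)=cy^e$ with $y\in\Z$, $e\in\{2,3\}$ and $c\mid N_0^2$. There are $H^{o(1)}$ choices of $c$, and each polynomial $cy^e-g(\xi)$ is irreducible. Walkowiak's theorem again gives the required bound.

Otherwise, regard $J$ as a function of $s=B/\beta$. Away from $s=\pm1,\infty$ it has no poles, its zeros have order divisible by $3$, and the zeros of $J-1728$ have even order. Its orders at $1$ and $-1$ are equal, because $z_+$ and $z_-$ are conjugate. We show that this case does not occur.

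\medskip\noindent\emph{Suppose that $J$ has a pole at $\infty$.} We first show that $J$ belongs to a finite list independent of $H$. A Legendre parameter $\lambda$ with $j$-invariant $J$ generates an extension of $\C(s)$ of degree at most $6$, unramified away from $\pm1,\infty$. There are finitely many such extensions. In each of them, the divisors of $\lambda$ and $1-\lambda$ are supported above these three points and have bounded multiplicities. The two divisors determine $\lambda$, so the list is finite.

Now let $\ell\mid A$ with $\ell\nmid6pd_0$. Then $\ell\nmid BD$, and $|s|_v>1$ at the places above $\ell$. Outside a finite set of primes depending only on the list, this gives $|j_z|_\ell>1$, and so $\ell\mid t$. Hence $\rad(A)\ll td_0\le H^{\delta+\eps}$, contrary to regularity.

\medskip\noindent\emph{Suppose that $J$ has no pole at $\infty$.} Then it has poles of the same order $a\ge1$ at $\pm1$, and has degree $2a$. By Riemann--Hurwitz, at least $2a+2$ points lie above $\{0,1728,\infty\}$. All multiplicities above $1728$ are even, since their sum is even and the finite ones are. So at most $a$ points lie there, and $J$ has at least $a$ distinct zeros.

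Let $u$ be the order of $J$ at $\infty$. Then $3\mid2a-u$, and there are at most $(2a-u)/3$ finite zeros. It follows that $u\ge1$ and $a+u\le3$, so $(a,u)$ is $(2,1)$ or $(1,2)$.

In the first case, $J=c(s-s_1)^3/(1-s^2)^2$ and $J-1728=-1728g^2/(1-s^2)^2$ for a quadratic polynomial $g$. Then
$$c(s-s_1)^3=1728(1-s^2-g)(1-s^2+g).$$
This is impossible, as the two factors on the right are coprime and have degree at most $2$.

In the second case, $J=c/(1-s^2)$, and the double zero of $J-1728$ forces $c=1728$. Then $j(E)=j_0$, contrary to the definition of a bad pair.

\medskip
This completes the proof of Lemma~\ref{lemma:key}, and so of Theorems~\ref{theorem:main}, \ref{theorem:gap} and~\ref{theorem:quant}. \qed

\section{Small $p$}

For $p\le5$, every modular $\rhobar$ with cyclotomic determinant comes from an elliptic curve (see \cite[Theorem~1.1]{Cal}). It is therefore natural to order these representations by $N(\rhobar)$, and to expect, as Calegari does for $p=2$, that most are not minimally elliptic. We do not prove this unconditionally. Theorem~\ref{theorem:gap} reduces it to a weak form of a conjecture of Watkins \cite{Wat}.

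\begin{theorem}
Suppose that there are at most $X^{5/6+o(1)}$ elliptic curves over $\Q$ of conductor at most $X$. Let $p\in\{2,3,5\}$. Then there is $c>0$ such that, among the surjective $\rhobar$ with cyclotomic determinant and $N(\rhobar)\le X$, the proportion which are minimally elliptic is $O(X^{-c})$.
\end{theorem}

\begin{proof}
The exponent of $p$ in a conductor is at most $8$, so at most $X^{5/6+o(1)}$ of these representations are minimally elliptic. Theorem~\ref{theorem:gap} supplies $\gg X^{5/6+\gamma/6}/\log X$ others.
\end{proof}

Jeong, Oh and Park \cite[Theorem~1.1 and Proposition~3.1]{JOP} deduce this hypothesis from Vojta's truncated height conjecture. From the same conjecture they obtain
\begin{equation}\label{eq:HM}
\sum_{j(E)\ne0,1728}H(E)^{1/6}N_E^{-\sigma}<\infty\qquad\text{for all }\sigma>1,
\end{equation}
where $H(E)$ is the least height of a pair defining $E$. A proof of Vojta's conjecture has been announced \cite{OAI}; we do not rely on it. For $p=2$, the estimate \eqref{eq:HM} determines the typical size of the least conductor.

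\begin{theorem}
Every surjective $\rhobar:\Gal(\Qbar/\Q)\to\GL_2(\F_2)$ arises from a curve with $N_E\ll N(\rhobar)^{5/4}$. If \eqref{eq:HM} holds and $\eps>0$, then almost all such $\rhobar$, ordered by $N(\rhobar)$, arise from no curve with $N_E\le N(\rhobar)^{5/4-\eps}$.
\end{theorem}

\begin{proof}
Let $E$ give rise to $\rhobar$, and let $\Delta_E$ be its minimal discriminant. At an odd prime $\ell$, the integer $\ord_\ell(N_E/N(\rhobar))$ is the $2$-rank of the geometric component group. It is therefore less than the number of components of the special fibre. Ogg's formula gives
\begin{equation}\label{eq:ogg}
N_E^2\ll N(\rhobar)\,|\Delta_E|.
\end{equation}

Let $k$ be the cubic field attached to $\rhobar$, so that $|\Delta_k|\asymp N(\rhobar)$. Its index form is an irreducible binary cubic form of discriminant $\Delta_k$. A real substitution of determinant $\pm1$ takes it to $|\Delta_k|^{1/4}$ times one of two fixed forms. By Minkowski's theorem, some algebraic integer generating $k$ has index $O(|\Delta_k|^{1/4})$. If $g$ is its minimal polynomial, then $y^2=g(x)$ gives rise to $\rhobar$ and has $|\Delta_E|\ll|\Delta_k|^{3/2}$. Now \eqref{eq:ogg} gives the first assertion.

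For the second, we may assume $\eps<1/4$. If $N(\rhobar)\le X$ and $N_E\le X^{5/4-\eps}$, then \eqref{eq:ogg} shows that the term of \eqref{eq:HM} belonging to $E$ is
$$\gg X^{-1/6-(5/4-\eps)(\sigma-1/3)}.$$
Taking $\sigma$ near $1$, we see that there are $O(X^{1-\eps/2})$ such curves with $j\ne0,1728$. Curves with $j=1728$ are not surjective mod $2$. Those with $j=0$ give only pure cubic fields, of which there are $X^{1/2+o(1)}$. On the other hand, there are $\gg X$ non-cyclic cubic fields with $|\Delta_k|\le X$ \cite{DH}.
\end{proof}

We have made no attempt to compute the exponents $\delta$ and $\gamma$ of the previous section, and the method gives very small values. It would be interesting to know the exponents which replace $5/4$ for $p=3$ and $p=5$.

\end{document}
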